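# On the genus of the Hamming graph $H(d,q)$ for odd $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genus of the Hamming graph $H(d,q)$ has order $q^{d+1}$. For fixed $d\ge2$ and odd $q$ we determine it up to an error $O(q)$. If $d\equiv2\pmod 4$ and $q$ is large, we determine it exactly.

## 1 Introduction

We use the standard language of topological graph theory [8]. The *genus* $g(G)$ of a connected graph $G$ is the least genus of a closed orientable surface in which $G$ embeds. All embeddings below are orientable and cellular. The *Hamming graph* $H(d,q)$ is the Cartesian product of $d$ copies of $K_q$. Its vertex set is $B=\{0,\dots,q-1\}^d$, and two vertices are adjacent if they differ in exactly one coordinate.

The genus of $H(1,q)=K_q$ was found by Ringel and Youngs [17], and that of the cube $H(d,2)$ by Ringel [16] and by Beineke and Harary [2]. Little is known between these two cases. We have $g(H(3,3))=7$ [5, 14], and Kotrbčík and Pisanski [12] gave bounds for $H(d,3)$. Ringel [18] and Sun [20] determined the genus of $K_q\,\square\,K_2$. Bénard [3] studied the genus of line graphs, a class that contains $H(2,q)$. For fixed $d$, the general bounds for Cartesian products [22] leave a gap of order $q^d$.

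Define $D=D(d,q)$ by
$$g(H(d,q))=1+\frac{q^d(2dq-d-12)+D}{24}.\tag{1}$$
Put $\delta=1$ if $q\equiv1\pmod 3$ and $\delta=0$ otherwise. Implied constants may depend on $d$. Our result is

**Theorem 1.1.** *Fix $d\ge2$ and let $q$ be odd. Then*
$$D=O(q)+\begin{cases}2dq^{d-1}&\text{if }\delta=1,\\[2pt] \frac{3d}{d+4}\,q^2&\text{if $\delta=0$ and $d$ is odd},\\[2pt] 3q^2&\text{if $\delta=0$ and }d=4,\\[2pt] 0&\text{otherwise.}\end{cases}$$
*If $d\equiv2\pmod4$ and $q$ is sufficiently large, then*
$$g(H(d,q))=1+\left\lceil\frac{q^d(2dq-d-12)+2\delta dq^{d-1}+3d}{24}\right\rceil .$$

To our knowledge, the genus was not previously known for any $d\ge3$ and odd $q\ge5$. The quadratic terms come from parity obstructions. These are absent for even $q$, where the same proof gives $D=2\delta dq^{d-1}+O(1)$.

Embeddings of products are usually built by joining copies of the factors along faces that cover all vertices, as in the work of White [21], Pisanski [15], and Jungerman and White [9]. We also do this, but we obtain the pattern of joins from a system of congruences and a decomposition theorem of Keevash [10].

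We do not obtain the exact value when $d\not\equiv2\pmod4$, and our threshold for $q$ is not explicit. An error of order $q$ does occur, since $D\ge3q/5$ whenever $4\mid d$. We conjecture that for odd $d$ the error is bounded.

## 2 Turns and lower bounds

A *flat* of $B$, or of $\mathbb Z^d$, is obtained by fixing some coordinates. Flats of dimension $1$, $2$, $d-2$ and $d-1$ are called *lines*, *planes*, *slices* and *hyperplanes*.

A walk makes the *turn* $ij$ at a point if it arrives in direction $i$ and leaves in direction $j\ne i$. We view $ij$ as an arc on $\{1,\dots,d\}$. A *circulation* $c$ is an integer combination of arcs with equal in-degree and out-degree at every $i$. We write $\deg_ic$ for this degree and $\bar c$ for the reverse of $c$. A *word* is the sum of the arcs of a closed walk through all $d$ directions. The shortest words are the Hamiltonian cycles. Let $\mathcal H$ be the group they generate. An element of $\mathcal H$ has the same degree in every direction.

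We need an additive function $\omega$ on circulations. If $d\ne4$, it is the number of arcs modulo 2. If $d=4$, it takes values in $\mathbb Z_4$: the arcs $12,23,31$ count $1$, their reverses count $-1$, and all other arcs count $0$. In both cases $\omega(ij+ji)=0$, directed triangles have $\omega=\pm1$, and $\omega$ has the parity of the number of arcs. For $d=4$ every Hamiltonian cycle has $\omega=2$.

Consider any embedding of $H(d,q)$, $q\ge3$, and define $D$ from its genus by (1). Reading the rotation at $v$ shows that the turns of the faces at $v$ form a word $c(v)$. Let $\ell_F$ be the length of a face $F$. Call $F$ *mixed* if it uses at least two directions, and *skew* if it uses at least three. A closed walk cannot use a direction exactly once. Hence skew faces have length at least 6 and mixed faces have length at least 4. A mixed face of length 4 is a *rectangle*, that is, a directed 4-cycle alternating between two directions.

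For a line $L$ in direction $i$, let $s_L$ be the number of steps of mixed faces along $L$. Let $x_L=\sum(\ell_F-3)$, summed over the faces inside $L$. Put
$$t_L=\sum_{v\in L}(\deg_ic(v)-1),\qquad \kappa_L=s_L-q+4x_L .$$
Then $\kappa_L\ge t_L\ge0$. Counting the edge sides in $L$ gives $s_L+x_L\equiv q(q-1)\pmod3$, so $\kappa_L\equiv2\delta\pmod 3$. Euler's formula gives
$$D=4\sum_F(\ell_F-3)-dq^d=\sum_L\kappa_L+3\sum_{F\text{ mixed}}(\ell_F-4).\tag{2}$$

**Lemma 2.1.** *Let $q\ge3$ be odd.*

(a) $D\ge2\delta dq^{d-1}+3d$.

(b) *If $\delta=0$ and $d$ is odd, then $D\ge3dq^2/(d+4)$.*

(c) *If $\delta=0$ and $d=4$, then $D\ge3q^2$.*

(d) *If $4\mid d$, then $D\ge3q/5$.*

**Proof.** (a) Every line has $\kappa_L=2\delta$ or $\kappa_L\ge2\delta+3$. Suppose the former holds for all lines in direction $i$. Then the sum of their $s_L$ is odd, so some mixed face has an odd number of steps in direction $i$. A mixed face that is odd in $k\ge1$ directions has length at least $\max(5,3k)\ge k+4$. Now apply (2).

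For (b) and (c), fix directions $i\ne j$ and cut each face at its steps in these directions. The turns between consecutive cuts form a *run*, and an uncut face is a single run. A run lies in one slice $W$ with $v_i,v_j$ fixed. We make it a circulation by adding $ij$ or $ji$ if necessary. Since $\sum_{v\in W}c(v)$ is a circulation, the two arcs are added equally often in $W$. Thus
$$\sum_{v\in W}\omega(c(v))=\sum_{\text{runs }\rho\text{ in }W}\omega(\rho).\tag{3}$$
Only skew faces contribute to the right side.

(b) Since $d|W|$ is odd, (3) shows that each of the $\binom d2q^2$ slices contains a vertex with a non-Hamiltonian word or a vertex of a skew face. If $t_L>0$, the vertices contributing to $t_L$ lie in at most $\binom{d-1}2+(d-1)t_L$ slices, and $\kappa_L\ge\max(3,t_L)$. A skew face meets at most $\binom d2+(d-1)(\ell_F-1)$ slices. Each count is at most $(d-1)(d+4)/6$ times the corresponding term of (2).

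(c) Here slices are planes. We give marks to each plane $W$ as follows.

- A run in $W$ gives $0$, $1$ or $2$ marks when its $\omega$ is $0$, odd or $2$, respectively.
- A vertex $v\in W$ gives $\deg_kc(v)-1$ marks for each coordinate $k$ fixed in $W$.
- A line $L\subset W$ with $t_L>0$ gives one mark if $t_L$ is odd and two otherwise.

By (3) modulo 2, $W$ gets an even number of marks. If it got none, (3) would read $2q^2\equiv0\pmod 4$. So there are at least $12q^2$ marks.

A line with $t_L>0$ accounts for $3t_L+3$ marks if $t_L$ is odd and $3t_L+6$ otherwise. This is at most $12\lceil t_L/3\rceil\le4\kappa_L$. A skew face has $3\ell_F$ runs over the six pairs $\{i,j\}$, so it gives at most $6\ell_F$ marks. If $\ell_F\le7$, it uses only three directions. Then the $2\ell_F$ runs for pairs of these directions are digons, triangles or empty, and the face gives at most $4\ell_F$ marks. Either way it gives at most $12(\ell_F-4)$. Hence $12q^2\le4D$.

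(d) Suppose the hyperplane $v_1=a$ has only Hamiltonian words and meets no mixed face of length at least 5. Then its $(d-2)q^{d-1}$ turns avoiding direction 1 come in fours, which is impossible. Therefore $q\le\sum t_L+\sum_{F\text{ mixed},\,\ell_F\ge5}\ell_F\le5D/3$. ∎

## 3 Complete graphs with holes

The next lemma will supply the faces inside a line. We use the following case of [6, Corollary 1.6(ii)].

**Theorem 3.1** (Glock, Kühn, Lo, Montgomery and Osthus). *Fix $k$ and let $n$ be large. Suppose an $n$-vertex graph has minimum degree at least $0.98n$, all degrees divisible by $2k$, and number of edges divisible by $3k^2$. Then it decomposes into copies of $K_{k,k,k}$.*

**Lemma 3.2.** *Let $n$ be large. Take $b$ edge-disjoint closed trails in $K_n$, of total length $s$, which together visit each vertex between 1 and 12 times. Define $x\in\{0,\dots,5\}$ by*
$$x\equiv2s+3b-\tbinom n2\pmod 6.\tag{4}$$
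*There is a compact oriented surface, made of triangles and $x$ quadrilaterals, whose vertices are labelled by vertices of $K_n$ so that its edges correspond bijectively to those of $K_n$. All its vertices lie on the boundary, and its boundary components read the given trails.*

**Proof.** We work with labelled closed oriented surfaces, not necessarily connected, which use each edge of $K_n$ at most once. The trails will bound faces called *caps*, which we remove at the end. Choose a small constant $\varepsilon>0$, then a large odd constant $k$.

For odd $m\ge5$, let $T_m$ be the standard orientable triangulation of $K_{m,m,m}$. Its parts are copies of $\mathbb Z_m$ and its faces are the triples with sum 0 or 1. Fixing the sum and the difference of the first two entries splits the faces into $2m$ parallel classes.

*Merging.* Let $v'aa'$ and $v''ee'$ be oriented triangles, where $v'\ne v''$ have the same label. The labels of $a,a',e,e'$ are then distinct. Cut the rotations at $v'$ and $v''$ inside these triangles and concatenate them, as in Kurauskas [13]. This produces one vertex $v$ and a hexagonal face $vaa'vee'$.

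Now take a *helper* triangle $y_1y_2y_3$ whose labels are joined to all five labels by unused edges. Replace the hexagon and the helper by a triangulated tube, joining $y_1$ to $v,a,a'$, joining $y_2$ to $a',v,e$, and joining $y_3$ to $e,e',v$. We name the $y_i$ in the order that preserves orientability. No edge is repeated and no other face changes.

*Step 1: helpers and reserves.* Let $m$ be an odd integer nearest to $n/1000$. The trails form a graph of maximum degree at most 24. Place six vertex-disjoint copies of $T_m$ on an independent set of this graph.

Put each unused edge into a graph $R$ independently with probability $\varepsilon$. By Chernoff's inequality we may assume the following.

- $R$ has maximum degree at most $2\varepsilon n$, and any ten vertices have at least $\varepsilon^{10}n/2$ common neighbours in $R$.
- For any five labels and any copy of $T_m$ avoiding them, each parallel class has at least $\varepsilon^{15}m/2$ triangles completely joined to them in $R$.

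Choose another graph $R'$ of unused edges, edge-disjoint from $R$, with as many edges as $R$ and maximum degree $O(\varepsilon n)$. List the edges of $R$ and $R'$ alternately.

*Step 2: caps and absorbers.* For each trail take a cap, surround it by an antiprism, and close up with a zigzag triangulation. Replace every triangle by a copy of $T_5$ with one face removed. Also take $x$ copies of $T_5$ with one edge deleted. They supply the quadrilaterals.

For every six edges $u_iv_i$, $i\in\mathbb Z_6$, among twelve consecutive edges of the list, take an *absorber* made of fourteen copies of $T_5$. For each $i$, one copy has an edge $u_i'v_i'$ with opposite vertices $u_i,v_i$. Another has an edge $p_ip_{i+1}$ with opposite vertices $u_i',v_i'$. The last two copies have faces $p_1p_3p_5$ and $p_6p_4p_2$. Here equal names mean equal labels. We reserve all the triangles just mentioned.

If the six edges $u_iv_i$ are unused, we can flip each $u_i'v_i'$ to $u_iv_i$ and then flip $p_ip_{i+1}$ to $u_i'v_i'$. The six freed edges triangulate a tube between $p_1p_3p_5$ and $p_6p_4p_2$. The net effect is to add exactly the edges $u_iv_i$.

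Label the unspecified vertices greedily, using unlisted edges and starting with the surfaces that contain caps. For this purpose regard equally named vertices as one. Among the labels that are joined by available edges to those of the labelled neighbours, and that do not occur within distance two, take the least used. Degrees are bounded, so inductively at least $n/2$ labels qualify at each step. Each label occurs $O(1)$ times in the surfaces with caps and $O(\varepsilon n)$ times in all.

In every surface, now and later, assign to each vertex two unreserved triangles containing it, called its *ports*, with no triangle assigned twice. Hall's theorem permits this, since each vertex lies in at least six unreserved triangles. In $T_m$ and $T_k$ use only six parallel classes for ports. Each vertex then lies in $O(1)$ ports. Of the other classes of each $T_m$, use $m-3$ as helpers in Step 3 and $m-3$ in Step 5.

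*Step 3: first merges.* For each label, list one cap vertex followed by all non-cap vertices with that label. Merge consecutive vertices, using the second port of the earlier one and the first port of the later one. Each merge thus has a five-label set known in advance.

The helpers can be chosen greedily. Suppose each label lies in at most $\mu n$ of the five-label sets. Suppose also that for each set, each of $m-3$ helper classes has $\beta n$ triangles joined to it by available edges. There are at most $\mu n^2$ merges. Forbid a label once it has occurred in $\sqrt\mu\,n$ helpers. Each label then receives $O(\sqrt\mu\,n)$ new edges, so each merge must avoid only $O(\sqrt\mu\,n)$ labels. If $\mu$ is small in terms of $\beta$, this leaves at least $(m-3)\beta n/2>\mu n^2$ triangles, and one of them is unused.

In the present step we use unlisted edges, with $\mu=O(\varepsilon)$ and $\beta=1/2000$.

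*Step 4: the bulk.* The unused unlisted edges form a graph $G$ of minimum degree at least $0.99n$. Choose integers $f(v)\equiv\deg_Gv\pmod{2k}$ with $2k\le f(v)<6k$, such that $6k^2$ divides $\sum(\deg_Gv-f(v))$. Let $J$ be a largest subgraph of $G$ with degrees at most $f$.

We claim that its degrees equal $f$. Vertices where they do not are pairwise nonadjacent in $G-J$. So there are at most $0.011n$ of them, and $J$ has at least $0.98kn$ edges. The total deficiency is even. If it is positive, take deficient vertices $u,v$, allowing $u=v$ when its deficiency is at least two. At most $0.14kn$ edges of $J$ have an end that is not adjacent in $G-J$ to both $u$ and $v$. Replacing any other edge $aa'$ by $ua,va'$ enlarges $J$, a contradiction.

Decompose $G-J$ by Theorem 3.1 and embed each part as $T_k$. Extend each edge of $J$ to a copy of $T_5$ with its other edges in $R$. The greedy labelling does this using each label $O_{\varepsilon,k}(1)$ times.

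*Step 5: completion.* Merge the new vertices as in Step 3, starting from the unused first port of the cap vertex and using edges of $R$. This time $\mu=O(1/k)$ and $\beta=\varepsilon^{15}/4000$. Now there are exactly $s$ vertices, each at one corner of one cap.

All unused edges are listed, and they include all of $R'$. We can therefore absorb them in consecutive groups of six until $r\le5$ remain. The surface has $e=\binom n2-r$ edges. If it has $t$ triangles, then $2e=s+3t+4x$, so its Euler characteristic satisfies $3\chi=2s+3b-e-x$. As $\chi$ is even, (4) gives $r=0$. Remove the caps. ∎

## 4 Frames

A *frame* on a finite set $U\subset\mathbb Z^d$ is a set of edge-disjoint rectangles with vertices in $U$, whose turns form a word at each point of $U$. It is *perfect* if all these words are Hamiltonian cycles. Renaming the values of a coordinate takes frames to frames.

Choose an Euler circuit of each word. If it has the turn $ij$ followed by the turn $jk$, declare the side leaving by the first turn to be the successor of the side arriving at the second. This splits the sides in each line into closed trails, called *holes*.

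**Lemma 4.1.** *Let $q$ be large and take a frame on $B$ whose words have degrees at most 12. Suppose line $L$ has $b_L$ holes of total length $s_L=q+t_L$, and define $x_L$ by (4) with $n=q$. Then $D\le\sum_L(t_L+4x_L)$. If $t_L\equiv2\delta\pmod3$, then $x_L\in\{0,3\}$.*

**Proof.** Apply Lemma 3.2 to the reversed holes of each line. Glue a disc for each rectangle to these surfaces along its four sides. At each point, the corners of the discs and the boundary vertices of the surfaces close up into one cycle, namely the chosen Euler circuit. So we have an embedding of $H(d,q)$, and (2) applies. The last claim is (4) modulo 3. ∎

A *field* is a finitely supported map from $\mathbb Z^d$ to circulations. It is *balanced* if, for all $i\ne j$:

- (B1) each line in direction $i$ has as many arcs $ij$ as $ji$;
- (B2) each plane in directions $i,j$ has an even number of arcs $ij$.

It is *admissible* if:

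- (A1) the sum of $\deg_i$ over all points is even, for each $i$;
- (A2) in each hyperplane $v_i=a$, the number of arcs not incident with $i$ is divisible by 4;
- (A3) the sum of $\omega$ over each slice is zero.

The words of a frame form a balanced field. Balanced fields are admissible. For (A3), note that the sum over a slice is symmetric on all pairs of directions except possibly one. Being a circulation, it is then symmetric on all pairs.

Here is a basic example. Let $h$ be a Hamiltonian cycle and let $s$ be even. For each arc $ij$ of $h$, take all rectangles in $\mathbb Z_s^d$ of the form $\{2a-1,2a\}\times\{2a',2a'+1\}$ in coordinates $i,j$. Orient them to make the turn $ij$ at points of even coordinate sum. Every word is $h$ or $\bar h$. For $s\ge4$ this is a perfect frame, which we call a *block* if $s=4$. For $s=2$ it is a balanced field, which we call a *cube*.

The next lemma is an integral form of a known fact about travelling salesman tours [4].

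**Lemma 4.2.** *A circulation $c$ with all degrees zero and $\omega(c)=0$ lies in $\mathcal H$.*

**Proof.** For $d=2$ we have $c=0$. Otherwise, for distinct $i,j<d$ put $\iota(ij)=id+dj-ij$. The degree conditions give $c=-\sum c(ij)\iota(ij)$ and $\sum c(ij)=0$, where the sums are over $i,j<d$. If $ij$ and $kl$ lie on a common Hamiltonian cycle of $\{1,\dots,d-1\}$, then $\iota(ij)-\iota(kl)\in\mathcal H$. For $d\ne4$ this relation connects all arcs, and we are done.

For $d=4$ there are two classes, and they differ by $z=T-\bar T$, where $T=14+42+21$. Summing $h-\bar h$ over the three cycles $h$ obtained by inserting 3 into $T$ gives $2z\in\mathcal H$. Finally $\omega(z)=2$, while $\omega$ vanishes on the elements of $\mathcal H$ of degree zero. ∎

Our use of signed cubes below goes back to the theory of integral designs [7].

**Lemma 4.3.** *An admissible field can be made balanced by adding elements of $\mathcal H$ of degree zero at finitely many points.*

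**Proof.** For $d=2$ it is already balanced, so let $d\ge3$. We may subtract balanced fields. One such field puts a directed triangle $ijk$ and its reverse alternately on a $2\times2\times2$ box in directions $i,j,k$. Using these, make $\omega$ vanish at all points with at least three nonzero coordinates, starting with those that have the most. By (A3), it then vanishes at the points with two, one and no nonzero coordinates, in turn.

Each point now has even degree sum. By Lemma 4.2 we may replace its circulation by a symmetric one with the same degrees. We view this as an integer-weighted graph $\Gamma_v$. Now (B1) holds.

Work in the $\mathbb F_2$-space whose basis is the set of planes. Let $[ij,v]$ be the plane through $v$ in directions $i,j$. Condition (B2) says that $\sum\Gamma_v(ij)[ij,v]=0$. Lemma 4.2 lets us add to $\Gamma_v$ a 4-cycle with alternating signs. So we may compute modulo the sums $[ij,v]+[jk,v]+[kl,v]+[li,v]$.

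All triangles at $v$ then have the same sum $\tau_v$. If $v,v'$ differ only in coordinate $k$, then
$$[ij,v]+[ij,v']=\tau_v+\tau_{v'}\qquad\text{for all distinct }i,j\ne k.$$
The left side does not depend on $v_i$ or $v_j$. Hence this element depends only on $k,v_k,v_k'$. It follows that $[ij,v]=[ij,0]+\sum_{k\ne i,j}\sigma_{k,v_k}$ for suitable elements $\sigma_{k,a}$.

By (A2), each $\sigma_{k,a}$ occurs an even number of times in our sum. What remains is the graph $\sum_v\Gamma_v$ placed at the origin. By (A1) and (A2) it has even degrees and an even number of edges. Modulo 2 it is a sum of an even number of triangles, so it contributes zero. ∎

A coordinate value is *new* if it has not occurred so far in a construction. The moves in the next proof resemble the transformers of [1].

**Lemma 4.4.** *Let words $w_v$ be given on a finite set $Z$, and put $w_v=0$ elsewhere. Suppose $c$ is an admissible field with $c(v)-w_v\in\mathcal H$ for all $v$. Then there is a frame on a set $U\supseteq Z$ with the given words on $Z$ and Hamiltonian cycles elsewhere. Each point of $U\setminus Z$ has a coordinate value that does not occur in $Z$. If $Z=\emptyset$, then $|U\cap F|\equiv\sum_{v\in F}\deg c(v)\pmod{2^k}$ for every $k$-dimensional flat $F$.*

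**Proof.** By Lemma 4.3 we may assume that $c$ is balanced. Write each $c(v)-w_v$ as a sum of terms $\pm h$. Cancel each positive term by subtracting a cube through $v$ whose opposite corner has new coordinates. Then cancel each negative term, including those just created, by adding such a cube. The field now has the required form. It remains to group its turns into rectangles, which we do one plane at a time.

Form a bipartite digraph whose nodes are the lines of the plane. Each turn in the plane is an arc from the line of arrival to the line of departure, located at their common point. Directed 4-cycles correspond to rectangles. By (B1) and (B2), the arcs form closed trails of total length divisible by 4.

We allow two operations. To *spend* a directed 4-cycle is to delete its arcs and put its rectangle in the frame. To *borrow* a directed 4-cycle, located at four unused points, is to add its arcs to the digraph. In that case we also extend its rectangle to a block using new values, and put the other rectangles of the block in the frame.

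For each original arc $x\to y$ take new nodes $s,t$. Borrow three 4-cycles, through $y\to s$, $s\to t$ and $t\to x$ respectively, each with two further new nodes. Spend $xyst$. This replaces the arc by a path of nine borrowed arcs.

Next, a passage $a\to x\to b$ can be *moved* to $a\to x'\to b$ whenever the two points needed are unused: borrow $ax'bx''$ with $x''$ new, and spend $axbx''$. Moving all passages to new nodes turns the trails into disjoint cycles whose nodes meet at no other used points. We do this before each of the following steps. If there are two cycles, join them by moving a node of one onto a parallel node of the other. If there is one cycle $x_0x_1\dots$ of length at least 8, move $x_4$ onto $x_0$ and spend the resulting 4-cycle. Eventually a single 4-cycle remains, and we spend it.

Every side of a spent rectangle has a borrowed end, and each borrowed point lies in only one spent rectangle. If both ends of such a side lie in one block, it is a side of the borrowed rectangle and hence of no other rectangle of that block. So all rectangles of the frame are edge-disjoint. Every added point has a new value. Cubes and blocks change the degree sum on a $k$-dimensional flat by multiples of $2^k$. ∎

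We use the dense case of Keevash's partite decomposition theorem [10, Theorem 7.8]; see also [11]. In a $d$-partite $r$-uniform hypergraph, the *degree vector* of a vertex set $S$ lists, for each choice of $r$ parts, the number of edges on those parts that contain $S$.

**Theorem 4.5** (Keevash). *Let $P$ be a $d$-partite $r$-uniform hypergraph with an edge on every $r$ parts. There is $\gamma>0$ such that the following holds for large $n$. Let $G$ be obtained from the complete $d$-partite $r$-uniform hypergraph with parts of size $n$ by deleting at most $\gamma n$ edges through each $(r-1)$-set. Suppose the degree vector in $G$ of every set $S$, including $S=\emptyset$, is an integer combination of degree vectors in $P$ of sets with the same number of vertices in each part. Then $G$ decomposes into copies of $P$ that respect the parts.*

If $d$ is odd or $d=4$, we need special words $w_i$, called *tokens* of direction $i$. For odd $d$, take a Hamiltonian cycle and insert $i$ a second time between two other directions. For $d=4$, let $w_i=\sum_{j\ne i}(ij+ji)$. In both cases $\omega(w_i)=0$. A token contributes 1 or 2, respectively, to $t_L$ for its line in direction $i$, and nothing to other lines.

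For any two points $u,v\in B$ there is an admissible *pair field* supported in $B$ which, modulo $\mathcal H$, equals $w_i$ at $u,v$ and zero elsewhere. Indeed, the two tokens satisfy (A1) and (A3), and also (A2) if $d=4$. For odd $d$, (A2) can fail in direction $k$ only by 2, and only when $u_k\ne v_k$, simultaneously in the hyperplanes through $u$ and $v$. Correct this by adding $2h$ at two points that differ only in coordinate $k$, one in each hyperplane.

A *plan* is an admissible field $c$ supported on $B$, whose values on $B$ are words with degrees at most 12, with the following two properties.

- The set $Z$ of points with non-Hamiltonian words has $O(\sqrt q)$ points on each line.
- The points with $c(v)\notin\mathcal H$ are split into pairs at bounded Euclidean distance. The two words of a pair are congruent modulo $\mathcal H$ to the same token.

**Lemma 4.6.** *For large $q$ and any plan $c$, there is a frame on $B$ with the words of $c$ on $Z$ and Hamiltonian cycles elsewhere, such that $x_L\le2$ for all but $d$ lines. If $c(v)=4h$ for some point $v$ and Hamiltonian cycle $h$, then at most one line is exceptional.*

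**Proof.** *Small frames.* Apply Lemma 4.4 to each pair, using its pair field, and to each remaining point of $Z$, using the zero field. Up to renaming there are boundedly many cases, so these frames have bounded size. Call the values not inherited from $Z$ *free*, and call one prescribed point of each frame its *anchor*.

Also consider any two parallel lines $L,L'$ at Euclidean distance one. Take two blocks with disjoint values in the direction of $L$, each having a rectangle with sides on $L$ and $L'$. Only the values that define $L$ and $L'$ are prescribed. The anchor is the point of $L$ with coordinate sum divisible by $q$.

Place all these frames in $B$ one at a time, choosing their free values at random. Condition on distinct values remaining distinct, and on the points with free values avoiding $Z$ and all earlier frames. As long as every line has $O(q^{2/3})$ occupied points, the condition has probability at least $1/2$.

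Fix a line, and consider a frame point with $k$ free values among the coordinates fixed by that line. It lands on the line with probability at most $2q^{-k}$. It can do so only if its anchor is within bounded distance of one of boundedly many $(k+1)$-dimensional flats, and there are $O(q^{k+1/2})$ such anchors. So the conditional probabilities sum to $O(\sqrt q)$. Chernoff's inequality shows that, with high probability, no line ever has more than $q^{2/3}$ occupied points. We obtain a frame on a set $U\supseteq Z$.

*The remaining points.* Put $W=B\setminus U$. For a set $I$ of directions, let $g_I$ be the greatest common divisor of the numbers of points of perfect frames in flats with directions $I$. The frames on $\mathbb Z_4^d$ and $\mathbb Z_6^d$ show that $g_I\mid2^{|I|}$.

Subtract from $c$ the field of the frame on $U$. The result is admissible, has values in $\mathcal H$, and has degree 1 on $W$ and 0 elsewhere. By the last assertion of Lemma 4.4, $g_I$ divides $|W\cap F|$ for each flat $F$ with directions $I$.

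Fix finitely many perfect frames, depending only on $d$, which already give all the divisors $g_I$. Let $P$ be the union of their point sets, placed on disjoint values. Remove boundedly many copies of these frames from $W$ so that $|P|$ divides the number of points left. This preserves divisibility by each $g_I$. View points as edges of a $d$-partite $d$-uniform hypergraph. Theorem 4.5 partitions the points left into copies of $P$, and so we have a frame on $B$.

*Parity.* Choose Euler circuits, and call $L$ *bad* if $x_L\ge3$. By (4), changing $b_L$ by one changes whether $L$ is bad. For lines $L,L'$ as above we have placed rectangles $uvv'u'$ and $yzz'y'$, where primes denote the corresponding points of $L'$. Replace them by $uzz'u'$ and $yvv'y'$. All turns stay the same, and the new sides were unused since they join different blocks. Both $b_L$ and $b_{L'}$ change by one, and no other line is affected. Using such switches along a spanning tree, we leave at most one bad line in each direction. We leave none if their number in that direction was even.

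Finally suppose $c(v)=4h$, say with $h=12+23+\dots+d1$. An Euler circuit of $4h$ is specified by permutations $\pi_1,\dots,\pi_d\in S_4$, matching the arcs at each direction, whose product is a 4-cycle. We may choose $\pi_1,\dots,\pi_{d-1}$ freely. The sign of $\pi_i$ controls the parity of $b_L$ for the line through $v$ in direction $i$. So, before switching, we can make the number of bad lines even in the first $d-1$ directions. ∎

## 5 Proof of the theorem

**Proof of Theorem 1.1.** The lower bounds are in Lemma 2.1. For the upper bounds we may assume that $q$ is large. Suppose a plan has $t_L\equiv2\delta\pmod3$ on all but $O(1)$ lines. Then Lemmas 4.1 and 4.6 give
$$D\le\sum_Lt_L+O(1).\tag{5}$$
It remains to find suitable plans. Fix a Hamiltonian cycle $h$.

*The case of even $d\ne4$.* Let $\Lambda$ be the set of points with coordinate sum divisible by $q$. It meets each line once. Let $Y$ be the main diagonal if $4\mid d$, and a single point outside $\Lambda$ otherwise. Put
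$$c=(1+2\delta\mathbf 1_\Lambda+3\cdot\mathbf 1_Y)\,h\quad\text{on }B.$$
Condition (A1) holds since $q$ and $|Y|$ are odd, and (A3) holds since $\omega(h)=0$. The number in (A2) is $d-2$ times the degree sum on the hyperplane, and that sum is even when $4\mid d$. So $c$ is a plan, with $\sum t_L=2\delta dq^{d-1}+3d|Y|$, and (5) gives the required bound.

If $d\equiv2\pmod4$, the point of $Y$ has word $4h$. Hence
$$2\delta dq^{d-1}+3d\le D\le2\delta dq^{d-1}+3d+12.$$
Since the genus is an integer, (1) gives the exact formula.

In the remaining cases $d$ is odd or $d=4$. We first place tokens at distinct points, with $O(1)$ on each line, so that all but $O(q)$ slices contain an odd number of them. They will come in pairs of the same direction at bounded distance.

*The case $\delta=0$.* Let $P$ be the disjoint union of $2d$ copies of the $d$-partite graph $K_{3,1,\dots,1}$, two for each position of the large part. It has $2(d+4)$ edges between any two parts. Each part has a vertex with exactly one neighbour in every other part. By Theorem 4.5, $K_{b,\dots,b}$ decomposes into copies of $P$ for some fixed multiple $b$ of $2(d+4)$.

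A copy of $K_{3,1,\dots,1}$ with large part $i$ describes three points of a box of side $b$, collinear in direction $i$. Put the token $w_i$ on each. The box then has $3db^2/(d+4)$ tokens, an even number of each direction, with one or three in every slice.

Let $t$ be the largest integer at most $q/b$ that is coprime to $d!$. Then $q-bt=O(1)$. Divide $\{0,\dots,bt-1\}^d$ into boxes of side $b$, indexed by $\mathbb Z_t^d$. Copy the pattern into the boxes $(x+y,x+2y,\dots,x+dy)$ with $x,y\in\mathbb Z_t$. Every slice whose fixed values are below $bt$ meets exactly one of these boxes. Pair the tokens within each box. All $t_L$ are divisible by 3. Their sum is $3d(bt)^2/(d+4)$ for odd $d$, and $3(bt)^2$ for $d=4$.

*The case $\delta=1$.* Write $q=2p+1$. Call $2a-1$ and $2a$ *partners*, let 0 be its own partner, and put $\hat x=\lceil x/2\rceil$. For each direction $i$, let $r$ range over $\{2i-1,2i\}$ if $d$ is odd, and let $r=2i$ if $d=4$. On each line in direction $i$, put a token $w_i$ at the unique point with
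$$v_i\in\{2,4,\dots,2p\},\qquad \hat v_1+\dots+\hat v_d\equiv r\pmod p.$$
These points are distinct, and $t_L=2$ for every line.

Consider a slice with $v_i,v_j$ fixed. It has an even number of tokens of directions other than $i,j$. Replacing all other coordinates by their partners pairs up its tokens of directions $i,j$, except possibly one whose other coordinates are all zero. So all but $O(q)$ slices have an even number of tokens.

For each $i<j$ and $\alpha,\beta\in\{1,\dots,p\}$, choose two tokens with $r=2i$ and $\hat v_i=\alpha$ whose lines differ only in having $v_j=2\beta-1$ and $v_j=2\beta$. They exist because a third coordinate can be chosen to satisfy the congruence. Replace $v_i$ by its partner in both. This changes the parity of exactly the four slices with $\hat v_i=\alpha$ and $\hat v_j=\beta$. After all these moves, all but $O(q)$ slices are odd.

Pair the tokens with the same $r$ on partner lines. Only the $d$ coordinate axes are their own partners, and we delete the tokens assigned to them.

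*Completing the plan.* In either case put $h$ at all points of $B$ without a token, and call the resulting field $c_1$. Subtracting the pair fields leaves a field with values in $\mathcal H$. Let $m(v)$ be its degree at $v$. Here $\omega(h)$ has order two and tokens have $\omega=0$. So $m$ has even sum on each slice with an odd number of tokens.

We construct $z:B\to\mathbb Z_4$ with the same sums as $m$, modulo 4 on hyperplanes and modulo 2 on slices. Start with the total sum of $m$ at the origin. For each $i$ and $a\ne0$, take the sum of $m$ on the hyperplane $v_i=a$. Add it at $(a,\dots,a)$, and subtract it at the point obtained by changing coordinate $i$ to zero. All hyperplanes are now correct, and $O(q)$ slices are wrong.

For each pair $i<j$, the wrong slices with $v_i,v_j$ fixed form a bipartite graph on the values of these coordinates. It has even degrees and $O(q)$ edges, so modulo 2 it is a sum of $O(q)$ four-cycles. For each of these, add $1,-1,1,-1$ around the corresponding rectangle in a plane with directions $i,j$. This changes only the four intended slice sums and no hyperplane sum. Distribute the rectangles evenly among $\lceil\sqrt q\rceil$ parallel planes. The support of $z$ then has $O(q)$ points, with $O(\sqrt q)$ on each line.

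Regard $z$ as taking values in $\{0,1,2,3\}$ and put $c=c_1+3zh$. After subtracting the pair fields its degree is $m+3z$. This has sums divisible by 4 on hyperplanes and by 2 on slices, so $c$ is admissible. Its degrees are at most 12, so it is a plan. Each $t_L$ has grown by a multiple of 3, and their sum has grown by $O(q)$. Now (5) completes the proof. ∎

For even $q$, the field $(1+2\delta\mathbf 1_\Lambda)h$ is a plan for every $d$. Together with (2), this gives the estimate $D=2\delta dq^{d-1}+O(1)$ stated in the introduction.
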